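\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Ec}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp rates in the diffusion limit of near-critical Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
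\maketitle

\begin{abstract}
The rescaled intensity of a nearly unstable, critical or slightly supercritical Hawkes process on $[0,T]$ converges to a Cox--Ingersoll--Ross diffusion $X$. Coutin, Massat and R\'eveillac bounded the mean squared uniform error by $C/\ln T$. Under weaker assumptions, we replace this bound by $C\ln T/T$, which is optimal. More precisely, for every $p\ge1$, the $p$-Wasserstein distance for the uniform norm, multiplied by $\sqrt{T/(2\ln T)}$, converges to $c(\phi)\,\EE[\sup_{[0,1]}X^{p/2}]^{1/p}$. The constant $c(\phi)$ is given by a variational formula, and we characterize the kernels for which it vanishes. For the counting process, the exact order of the distance is $1/T$. No Feller condition is required.
\end{abstract}

\section{Introduction}

A linear Hawkes process \cite{Hawkes} with baseline $\mu>0$ and kernel $\phi\geq 0$ is a counting process $H$ with intensity
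\[
\lambda_t=\mu+\int_{(0,t)}\phi(t-s)\,dH_s .
\]
Suppose that it is observed up to time $T$ and that the mass of the kernel is within $O(1/T)$ of one. Then $\lambda$ is of order $T$, and $\Lambda_t=\lambda_{Tt}/T$ remains random as $T\to\infty$. This paper determines how fast $\Lambda$ approaches its limit.

\subsection{Limit theorems and known rates}

Let $\int\phi=1$ and $m=\int t\phi(t)\,dt$, and use the kernel $(1+\kappa/T)\phi$. The limit of $\Lambda$ is the Cox--Ingersoll--Ross (CIR) diffusion
\begin{equation}\label{CIR}
m\,dX_t=(\mu+\kappa X_t)\,dt+\sqrt{X_t}\,dW_t,\qquad X_0=0 .
\end{equation}
The nearly unstable case $\kappa<0$ is due to Jaisson and Rosenbaum \cite{JR}. Horst and Xu \cite{HX} treated the weakly critical case $\kappa=0$, with a logarithmic rate for the marginals of convolution functionals. Liu, Xu and Zhang \cite{LXZ} obtained the limit of the counting process for $\kappa>0$.

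The closest work is that of Coutin, Massat and R\'eveillac \cite{CMR}. They take $\kappa\in\{-1,0,1\}$ and a differentiable kernel with a finite second moment and $\phi'\in\LL^1\cap\LL^\infty$. By coupling a Poisson measure with a Brownian sheet, they prove
\begin{equation}\label{old}
\EE\Big[\sup_{t\in[0,1]}|\Lambda_t-X_t|^2\Big]\le\frac{C}{\ln T},
\end{equation}
and the same bound for the counting process and its martingale. The logarithm comes from a Yamada-type regularization of the square root. We know of no later improvement of \eqref{old}. Recent quantitative results concern other regimes. Massat \cite{Massat} obtains the functional rate $T^{-1/10}\ln T$ for stable nonlinear processes, whose limit is Brownian. Belmabrouk, Ben Alaya and Erny \cite{BBE} bound the weak error for a mean-field model with a CIR limit, under a Feller-type condition.

\subsection{Contribution of this paper}

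We answer two questions.
\begin{center}\emph{What is the true rate in \eqref{old}?}\end{center}
It is $\ln T/T$. The upper bound holds for all $\mu>0$, all $\kappa\in\RR$, and all kernels of bounded variation with a finite second moment. It comes with moments of every order (Theorem \ref{th:upper}).

We read the Hawkes process off the Brownian motion in the Lamperti representation of $X$. The two processes then follow almost the same path at slightly different speeds. Immigration pulls the two clocks back together, and this restoring force replaces the Lipschitz property that the square root lacks.

\begin{center}\emph{How well can the best coupling do?}\end{center}
Let $\Wc_p$ be the Wasserstein distance for the uniform norm on $[0,1]$, and let $\Psi=\sum_{k\ge1}\phi^{*k}$. Theorem \ref{th:exact} states that
\[
\lim_{T\to\infty}\sqrt{\frac{T}{2\ln T}}\;\Wc_p(\Lambda,X)=c(\phi)\,\EE\Big[\sup_{[0,1]}X^{p/2}\Big]^{1/p},
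\qquad c(\phi)=\sup_f\Big|\,\|\Psi*df\|_2-\frac{\|f\|_2}{m}\Big| ,
\]
where $f$ ranges over the compactly supported functions of total variation at most one. The constant is positive unless the kernel satisfies an explicit spectral identity (Proposition \ref{prop:c}). That identity holds for the exponential kernel. When it holds, we prove that the distance is $o(\sqrt{\ln T/T})$, but we do not find its order. Table \ref{tab} compares the results.

\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}\hline
Process & \cite{CMR}, distance $\Wc_2$ & This paper, every $\Wc_p$\\\hline
Intensity & $O((\ln T)^{-1/2})$ & $(\mathrm{const}+o(1))\sqrt{\ln T/T}$\\\hline
Counting process, compensator & $O((\ln T)^{-1/2})$ & exact order $1/T$\\\hline
Martingale & $O((\ln T)^{-1/2})$ & $O(\sqrt{\ln T/T})$\\\hline
\end{tabular}
\caption{Rates for the rescaled processes in the uniform norm.}\label{tab}
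\end{table}

Several ingredients are classical. Strong approximation through a random time change goes back to Kurtz \cite{Kurtz}. The Lamperti equation with immigration and its qualitative stability are studied in \cite{CPU}. Skorokhod embeddings are used in \cite{AKU} to obtain Wasserstein rates for Markov chains. The corrector in Section \ref{sec:coupling} is an instance of the perturbed test function method \cite{Kushner}. Lemma \ref{lem:res} is a renewal estimate of Stone's type \cite{Stone}, and Lemma \ref{lem:gauss} uses martingale embeddings in the spirit of \cite{EMZ}.

Section \ref{sec:prelim} fixes the setting. Section \ref{sec:coupling} builds the coupling and compares the clocks. The main theorems are stated and proved in Section \ref{sec:main}, and the technical results they use are proved in Section \ref{sec:lem}.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Notations}

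Throughout, $T\ge2\vee2|\kappa|$ and
\[
\eps=1/T,\qquad a=1+\kappa\eps\in[\tfrac12,\tfrac32],\qquad r_T=\sqrt{2\eps\ln T}.
\]
We put $\ell(h)=\ln(e+1/h)$ and $\omega(h)=\sqrt{h\ell(h)}$. The function $\ell$ decreases and $\omega$ increases.

Processes vanish at negative times, and $\|\cdot\|_\infty$ is their supremum norm on $[0,1]$. For two processes, $\Wc_p(\mathsf x,\mathsf y)$ is the infimum of $\EE[\|\mathsf x-\mathsf y\|_\infty^p]^{1/p}$ over all couplings of their laws. We write $\|f\|_1,\|f\|_2$ for Lebesgue norms of functions, $\|\cdot\|_{\LL^p}$ for norms of random variables, and $\hat f$ for the Laplace transform. A finite signed measure $\varpi$ has total variation $|\varpi|$ and acts on paths by
\[
(\varpi\star\mathsf x)_t=\int\mathsf x_{t-\eps v}\,\varpi(dv).
\]

Constants $C$ do not depend on $T$. \emph{The letter $K$ denotes a random variable $K\ge1$ such that $\sup_T\EE[K^q]<\infty$ for every $q$.} It may change from line to line and need not be adapted. It never depends on the time variables of the inequality in which it appears.

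For a Brownian motion $B$, the supremum of $|B_u-B_{u'}|/((1+u\vee u')\,\omega(|u-u'|))$ over $u,u'\ge0$ has all moments, by L\'evy's modulus of continuity and Fernique's theorem. By the Dambis--Dubins--Schwarz theorem, a continuous local martingale $\mathcal M$ with $d\langle\mathcal M\rangle_u\le K\,du$ on $[0,K]$ therefore satisfies
\begin{equation}\label{mod}
|\mathcal M_u-\mathcal M_{u'}|\le K\omega(|u-u'|),\qquad u,u'\in[0,K].
\end{equation}

\subsection{Hawkes processes}

The first assumption below is always in force. The second is only needed for the intensity. Both follow from the hypotheses of \cite{CMR}.

\begin{assumption}\label{A1}
$\phi\ge0$, $\int_0^\infty\phi=1$ and $m_2:=\int_0^\infty t^2\phi(t)\,dt<\infty$.
\end{assumption}
\begin{assumption}\label{A2}
$\phi$ has bounded variation. We take it left-continuous and zero on $(-\infty,0]$.
\end{assumption}

Let $H$ be the Hawkes process with baseline $\mu$ and kernel $a\phi$, and let $\lambda$ be its intensity. Set
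\[
\Lambda_t=\eps\lambda_{Tt},\qquad \Hc_t=\eps^2H_{Tt},\qquad A_t=\int_0^t\Lambda_s\,ds,\qquad M=T(\Hc-A).
\]
Then $M$ is a martingale with jumps $\eps$, $[M]=\Hc$ and $\langle M\rangle=A$. For the solution $X$ of \eqref{CIR}, set $\Gamma_t=\int_0^tX_s\,ds$ and $X^*=\|X\|_\infty$. Recall that $\sup_{[0,2]}X$ has all moments.

Let $s_1<s_2<\cdots$ be the jump times of $\Hc$. Put $\bar\phi(t)=\int_t^\infty\phi$ for $t\geq 0$, and $\Delta_h(t)=\Hc_t-\Hc_{t-h}$. The rescaled expected number of children still to be born is
\begin{equation}\label{Zdef}
Z_t=a\eps\sum_{s_k\le t}\bar\phi(T(t-s_k))=aT\int_0^\infty\phi(v)\,\Delta_{\eps v}(t)\,dv\ \ge0 .
\end{equation}
Integrating the definition of $\lambda$ gives $A_t=\mu\eps t+a\Hc_t-\eps Z_t$, that is,
\begin{equation}\label{Zeq}
Z_t=\mu t+\kappa\Hc_t+M_t=\mu t+\kappa A_t+aM_t .
\end{equation}

Under Assumption \ref{A2}, the function $g=\Psi-\frac1m\one_{(0,\infty)}$ is integrable and of bounded variation (Lemma \ref{lem:res}). Hence $I:=m\,d\Psi=\delta_0+m\,dg$ is a finite signed measure of mass one. Write $Z^-_t=Z_{t-}$. Since $\Psi-\Psi*\phi=\phi$, we get from \eqref{Zdef} that
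\begin{equation}\label{rep}
\Lambda_t=\mu\eps+\int\Psi(T(t-s))\,dZ_s=\mu\eps+\tfrac1mZ^-_t+(dg\star Z^-)_t .
\end{equation}

For a finite signed measure $I'$ of mass one, define
\[
c_*(I')=\sup\big\{\,\big|\|I'*f\|_2-\|f\|_2\big|\ :\ f\text{ compactly supported},\ |df|\le1\big\}.
\]
This quantity is unchanged when $I'$ is translated, and $c(\phi)=c_*(I)/m$.

\begin{prop}\label{prop:c}
Under Assumption \ref{A2}, $c(\phi)\le\|g\|_2$. Moreover $c(\phi)=0$ if and only if
\begin{equation}\label{allpass}
m|\xi|\,|\hat\phi(i\xi)|=|1-\hat\phi(i\xi)|\qquad\text{for all }\xi\in\RR .
\end{equation}
If $\phi$ is absolutely continuous on $(0,\infty)$ and $m\phi(0+)\ne1$, then $c(\phi)>0$.
\end{prop}
\begin{proof}
The bound follows from $I*f-f=m\,g*df$. Step functions are dense in $\LL^2$, so $c(\phi)=0$ exactly when $f\mapsto I*f$ is an isometry of $\LL^2$. This means $|\hat I|=1$ on the imaginary axis, which is \eqref{allpass} because $\hat I(s)=ms\hat\phi(s)/(1-\hat\phi(s))$. In the absolutely continuous case, $\hat I(i\xi)\to m\phi(0+)$ as $\xi\to\infty$, by the Riemann--Lebesgue lemma.
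\end{proof}

For example, $c(\phi)>0$ for $te^{-t}$, for the power laws $\alpha(1+t)^{-1-\alpha}$ with $\alpha>2$, and for every finite mixture of at least two distinct exponential densities. For a single exponential density, $g=0$.

\section{Coupling the Hawkes process with the diffusion}\label{sec:coupling}

\subsection{Construction}

Start from $X$, with its natural filtration $(\mathcal F_t)$. The function $\Gamma$ is strictly increasing, since $\mu>0$ prevents $X$ from vanishing on an interval. It is unbounded, since otherwise \eqref{CIR} would give $mX_t\sim\mu t$. Let $\theta=\Gamma^{-1}$. Then $B_u=\int_0^{\theta_u}\sqrt X\,dW$ is a Brownian motion in the filtration $(\mathcal F_{\theta_u})$, and
\begin{equation}\label{x}
x_u:=mX_{\theta_u}=\mu\theta_u+\kappa u+B_u,\qquad x_u\,d\theta_u=m\,du .
\end{equation}

Put $\sigma_0=0$, and let $\sigma_{k+1}$ be the first time $u>\sigma_k$ at which $B_u-\min_{[\sigma_k,u]}B=\eps$. For $u\in[\sigma_k,\sigma_{k+1})$, set
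\[
N_u=k,\qquad Y_u=B_u-\min_{[\sigma_k,u]}B,\qquad L_u=L_{\sigma_k}+\eps\Big(B_{\sigma_k}-\min_{[\sigma_k,u]}B\Big),
\]
where $L$ is continuous and $L_0=0$. Thus $0\le Y<\eps$ and $B=Y+\eps N-TL$.

The increments $L_{\sigma_{k+1}}-L_{\sigma_k}$ are independent and exponential with mean $\eps^2$ (see \cite{Leh}). Indeed, they are memoryless by the strong Markov property, and $\EE B_{\sigma_1}=0$ fixes their mean. So $(L_{\sigma_k})_{k\ge1}$ is a Poisson process of rate $T^2$.

Define $s_k$ recursively as the time at which $A$, computed from $s_1,\dots,s_{k-1}$, reaches $L_{\sigma_k}$. This is the usual construction of a point process from its compensator \cite[Section 7.4]{DVJ}, so the resulting $\Hc$ has the required law. Finally, set
\[
\tau_u=A^{-1}(L_u),\qquad U=\inf\{u:\tau_u\ge1\},\qquad D=\theta-\tau,\qquad \Hb_u=\eps^2N_u+Y_u^2 .
\]
At Brownian time $u$, the diffusion has reached time $\theta_u$ and the Hawkes process has reached time $\tau_u$.

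\begin{prop}\label{prop:emb}
The process $\tau$ is continuous, nondecreasing and adapted, and so is $\int_0^{\tau_u}\Delta_h(s)\,ds$ for each $h$. Moreover,
\begin{equation}\label{emb}
\Hb_u=u+2\int_0^uY\,dB,\qquad|\Hc_{\tau_u}-\Hb_u|\le\eps^2,\qquad|M_{\tau_u}-B_u|\le\eps .
\end{equation}
\end{prop}
\begin{proof}
The function $A$ is continuous and strictly increasing. For $u\in[\sigma_k,\sigma_{k+1}]$, the time $\tau_u$ and the path of $\Hc$ on $[0,\tau_u)$ are determined by $L_{\sigma_1},\dots,L_{\sigma_k}$ and $L_u$. This proves the first claim.

Between the times $\sigma_k$ we have $d(Y^2)=2Y\,dB+du$, because $Y\,dL=0$. At those times the jumps of $Y^2$ and $\eps^2N$ cancel. This gives the identity for $\Hb$. The two inequalities follow from $A_{\tau_u}=L_u$ and $T^2\Hc_{\tau_u}\in\{N_u,N_u+1\}$.
\end{proof}

\subsection{Comparison of the two clocks}

\begin{theorem}\label{th:clock}
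For all $u\le U$,
\[
x_u^{1/4}|D_u|\le K\eps,\qquad|D_u|\le K\eps^{4/5},\qquad|u-\Gamma_{\tau_u}|\le K\big(\eps x_u^{3/4}+\eps^{6/5}\big).
\]
\end{theorem}

\begin{proof}
We work on $[0,U]$. By Lemma \ref{lem:mom}, the variables $U$, $\theta_U$, $\|Z\|_\infty$ and $\sup_{[0,U]}x$ are at most $K$.

\paragraph{Equation for the gap.}
Define
\[
y_u=3\eps+\mu\tau_u+\kappa\Hb_u+B_u,\qquad S=x+y,\qquad G=x-y,\qquad\nu=\theta+\tau .
\]
By \eqref{Zeq} and \eqref{emb}, $\eps\le y_u-Z_{\tau_u}\le5\eps$. Hence $\eps\le S\le K$, $|G|\le S$ and $Z_\tau\le S$. We also have
\begin{equation}\label{S}
dS=\mu\,d\nu+2\kappa\,du+2(1+\kappa Y)\,dB,\qquad d\langle S\rangle\le9\,du,\qquad du\le\frac Sm\,d\nu ,
\end{equation}
and
\begin{equation}\label{GD}
G_u=\mu D_u-3\eps-2\kappa\int_0^uY\,dB .
\end{equation}
The identity $2(x\,d\theta-y\,d\tau)=S\,dD+G\,d\nu$, together with \eqref{x}, gives
\begin{equation}\label{G}
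dG=-\mu\frac GS\,d\nu+\frac{2\mu}S\,(m\,du-y\,d\tau)-2\kappa Y\,dB .
\end{equation}
The first term is the restoring force. We now show that the second is almost the differential of a small process.

Write $d\Rc$ for any differential $d\mathcal A+\gamma\,dB$, where $\mathcal A$ is continuous, adapted and of finite variation, and
\[
|d\mathcal A|\le\frac{K\eps\ell(S)}S\,d\nu,\qquad|\gamma|\le\frac{K\eps\ell(S)}S .
\]
The last term of \eqref{G} is of this type.

\paragraph{The corrector.}
For $v>0$, put $h=h_v=\eps(1+v)$ and
\begin{equation}\label{J}
J^v_u=v\Hb_u-T\int_0^{\tau_u}\Delta_{\eps v}(s)\,ds=v(\Hb_u-\Hc_{\tau_u})+\int_0^v\Delta_{\eps s}(\tau_u)\,ds .
\end{equation}
Then $dJ^v=v\,du+2vY\,dB-T\Delta_{\eps v}(\tau)\,d\tau$. By \eqref{Zdef},
\begin{equation}\label{intJ}
a\int_0^\infty\phi(v)\,dJ^v\,dv=am\,du+2amY\,dB-Z_\tau\,d\tau .
\end{equation}
Lemma \ref{lem:local} and the inequality $h\ell(h)\le(S+h)\ell(S)$ give, with $K$ independent of $v$,
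\begin{equation}\label{Jb}
\Delta_{\eps v}(\tau)\le Kh(S+h)\ell(S),\qquad|J^v|\le Kvh(S+h)\ell(S).
\end{equation}
Since $m_2<\infty$, the process
\[
Q=a\int_0^\infty\phi(v)\,\frac{J^v}{S+h_v}\,dv\qquad\text{satisfies}\qquad|Q|\le K\eps\ell(S).
\]

By It\^o's formula,
\[
d\frac{J^v}{S+h}-\frac{dJ^v}S=-\frac{h\,dJ^v}{S(S+h)}-\frac{J^v\,dS}{(S+h)^2}+\frac{J^v\,d\langle S\rangle}{(S+h)^3}-\frac{d\langle J^v,S\rangle}{(S+h)^2}.
\]
Each term on the right is $(1+v)^2d\Rc$, uniformly in $v$. For the first term, use
\[
\frac{hv\,du}{S(S+h)}\le\frac{hv}{mS}\,d\nu,\qquad\frac{hvY}{S(S+h)}\le\frac{v\eps}S,\qquad\frac{hT\Delta_{\eps v}(\tau)}{S(S+h)}\le\frac{K\eps(1+v)^2\ell(S)}S .
\]
For the second and third, use \eqref{S} and $|J^v|/(S+h)^2\le Kvh\ell(S)/S$. For the fourth, use $|d\langle J^v,S\rangle|\le6v\eps S\,d\nu/m$.

We now integrate against $a\phi(v)\,dv$. The stochastic Fubini theorem applies, because the coefficients of $dB$ are at most $C\eps^{-2}(1+v)(1+\Hb)$. Using \eqref{intJ}, $|a-1|\le C\eps$ and $|y-Z_\tau|\le5\eps$, we find
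\[
dQ=\frac{m\,du-y\,d\tau}{S}+d\Rc .
\]
Also $Q\,d\nu/S$ is of the form $d\Rc$. So $V:=G-2\mu Q$ satisfies $V_0=-3\eps$ and
\begin{equation}\label{V}
dV=-\mu\frac VS\,d\nu+d\Rc .
\end{equation}

\paragraph{Moment estimate.}
Let $f(s)=s^2/(1+s)^2$. Then $0\le f'(s)\le2f(s)/(s(1+s))$ and $f''(s)\le2f(s)/s^2$. By \eqref{S}, the finite variation part of $df(S)$ is at most $c_0f(S)\,d\nu/S$, where $c_0=2\mu+(4|\kappa|+9)/m$ is deterministic.

Take an even integer $q\ge8$ with $q\mu\ge c_0+1$, and set $F=f(S)V^q$. By \eqref{S} and \eqref{V}, the finite variation part of $dF$ is at most
\[
\frac{f(S)}S\Big[(c_0-q\mu)V^q+K\eps\ell(S)|V|^{q-1}+K\eps^2\ell(S)^2V^{q-2}\Big]d\nu .
\]
By Young's inequality this is at most $K\eps^q\,\ell(S)^qf(S)\,d\nu/S$. The function $\ell(s)^qf(s)/s$ is bounded, and $\nu_U=1+\theta_U\le K$. So the finite variation part of $F$ is bounded above by $K\eps^q$ on $[0,U]$.

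Localization and Fatou's lemma now give $\EE F_\varrho\le C\eps^q$ for every stopping time $\varrho\le U$. Hence $\PP(\sup_{[0,U]}F\ge z\eps^q)\le C/z$ for all $z>0$. Since $f(S)^{1/8}|V|\le F^{1/q}$ and $q$ is arbitrarily large, we obtain $S^{1/4}|V|\le K\eps$.

The same bound holds for $Q$, hence for $G$, and then for $D$ by \eqref{GD}. This is the first estimate of the theorem. Since $|G|\le S$, we also get $|G|^{5/4}\le K\eps$, which gives the second.

For the third, let $\delta=|u-\Gamma_{\tau_u}|=|\int_{\tau_u}^{\theta_u}X_s\,ds|$. We have $mX_s=\mu s+\kappa\Gamma_s+B_{\Gamma_s}$. By \eqref{mod}, $mX_s\le x_u+\mu|D_u|+K\delta^{1/3}$ for $s$ between $\tau_u$ and $\theta_u$. Thus $\delta\le K|D_u|(x_u+|D_u|+\delta^{1/3})$, and so $\delta\le K(x_u|D_u|+|D_u|^{3/2})$.
\end{proof}

From \eqref{Zeq}, \eqref{emb} and \eqref{mod} we deduce, for $u\le U$ and $s,s'\in[0,2]$,
\begin{align}
|Z_{\tau_u}-mX_s|&\le K\eps+\mu|\tau_u-s|+K\omega(|u-\Gamma_s|),\label{ZX}\\
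m|X_s-X_{s'}|&\le\mu|s-s'|+K\omega(|\Gamma_s-\Gamma_{s'}|).\label{XX}
\end{align}

\begin{cor}\label{cor}
$\|\Hc-\Gamma\|_\infty+\|A-\Gamma\|_\infty\le K\eps$ and $\|M-B_\Gamma\|_\infty+\|Z-mX\|_\infty\le Kr_T$.
\end{cor}
\begin{proof}
Every $t\in[0,1]$ equals $\tau_u$ for some $u\le U$. Then $|\Hc_t-u|\le K\eps$ by \eqref{emb}, and $|u-\Gamma_t|\le K\eps$ by Theorem \ref{th:clock}. Conclude with $A=\Hc-\eps M$, \eqref{emb}, \eqref{mod} and \eqref{ZX}.
\end{proof}

\section{Sharp bounds for the Wasserstein distance}\label{sec:main}

\begin{theorem}\label{th:upper}
Under Assumptions \ref{A1} and \ref{A2}, the coupling of Section \ref{sec:coupling} satisfies, for every $p\ge1$ and every $T\ge2\vee2|\kappa|$,
\[
\EE\Big[\sup_{t\in[0,1]}|\Lambda_t-X_t|^p\Big]+\EE\Big[\sup_{t\in[0,1]}\Big|M_t-\int_0^t\sqrt{X_s}\,dW_s\Big|^p\Big]\le C_p\Big(\frac{\ln T}T\Big)^{p/2}.
\]
\end{theorem}

\begin{theorem}\label{th:exact}
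Under Assumptions \ref{A1} and \ref{A2}, for every $p\ge1$,
\[
\lim_{T\to\infty}\frac{\Wc_p(\Lambda,X)}{r_T}=c(\phi)\,\big\|\sqrt{X^*}\big\|_{\LL^p}.
\]
In particular, the infimum of $\EE\|\Lambda-X\|_\infty^2$ over all couplings is $\big(2c(\phi)^2\,\EE X^*+o(1)\big)\ln T/T$.
\end{theorem}

\begin{theorem}\label{th:count}
Under Assumption \ref{A1} alone, for every $p\ge1$ there is $C>0$ such that $\Wc_p(\Hc,\Gamma)$ and $\Wc_p(A,\Gamma)$ lie between $1/(CT)$ and $C/T$ for all large $T$.
\end{theorem}

\begin{remark}
In \cite{CMR}, $\Lambda$ is driven by a Poisson measure and $X$ by a Brownian sheet. By the gluing lemma, any coupling of $\Lambda$ and $X$ extends to a coupling of these two noises. So our upper bounds can be stated in that setting, although the coupling is not the one built there. The lower bounds apply to every coupling.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:upper}]
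The martingale is covered by Corollary \ref{cor}. For the intensity, use \eqref{rep}. Corollary \ref{cor} gives $\|Z^-/m-X\|_\infty\le Kr_T$, and Lemma \ref{lem:conv} gives $\|dg\star Z^-\|_\infty\le Kr_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:count}]
The upper bounds are in Corollary \ref{cor}. Put $\gamma(t)=\EE\Gamma_t$ and $e(t)=\EE\Hc_t-\gamma(t)=\EE A_t-\gamma(t)$. Both distances are at least $\|e\|_\infty$.

By \eqref{Zdef}, $\int_0^tZ=a\int_0^\infty\bar\phi(v)\Hc_{t-\eps v}\,dv$. Take expectations, and use \eqref{Zeq} and $m\gamma(t)=\mu t^2/2+\kappa\int_0^t\gamma$. This gives
\[
\kappa\int_0^te-a\int_0^\infty\bar\phi(v)\,e(t-\eps v)\,dv=a\int_0^\infty\bar\phi(v)\,\gamma(t-\eps v)\,dv-m\gamma(t).
\]
The left side is at most $C\|e\|_\infty$ in absolute value. The right side, multiplied by $T$, converges to $\kappa m\gamma(t)-\frac{m_2}2\gamma'(t)$. This limit is negative for small $t>0$, because $\gamma'(t)\sim\mu t/m$.
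\end{proof}

Theorem \ref{th:exact} rests on two propositions, proved in Section \ref{sec:tools}. For $R>0$, let $I_R=\delta_0+m\,d(g\one_{(0,R]})$. This measure has mass one and is supported in $[0,R]$. Moreover,
\begin{equation}\label{trunc}
\|(I-I_R)*f\|_2\le m\|g\one_{(R,\infty)}\|_2\,|df| ,
\end{equation}
so $c_*(I_R)\to c_*(I)$ as $R\to\infty$.

The first proposition says that, up to a small multiple of $r_T$, the intensity is a filtered copy of $X$ with a piecewise constant delay. Given $n$ and $\beta$, put $t_i=i/n$, and let $O_i$ be the event that $X$ takes a value outside $[\beta,1/\beta]$ on the block $[t_i,t_{i+1}]$.

\begin{prop}\label{prop:struct}
Let $p\ge1$ and $\eta>0$. For every large enough $R$, there are $\beta\in(0,1)$, an integer $n$ and a finite set $\mathcal D\subset\RR$, all independent of $T$, and $\mathcal F_{t_i}$-measurable variables $d_i\in\mathcal D$, such that
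\[
\Ec_T:=\max_{0\le i<n}\ \sup_{t\in[t_i,t_{i+1}]}\Big(|\Lambda_t-(I_R\star X)_{t+\eps d_i}|+\one_{O_i}|\Lambda_t-X_t|\Big)
\]
satisfies $\limsup_T\|\Ec_T\|_{\LL^p}/r_T\le\eta$.
\end{prop}

The second proposition solves the corresponding coupling problem for Brownian motion.

\begin{prop}\label{prop:gauss}
Let $I'$ be a compactly supported finite signed measure of mass one, and let $h,\eta>0$. There are a constant $b$ and, for each $T$, continuous processes $W,W',\overline W$ on $[0,h]$ such that:
\begin{itemize}
\item[(i)] $W$ is a Brownian motion, $(\overline W,W)$ and $(\overline W,W')$ have the same law, and $W_h=\overline W_h$;
\item[(ii)] $\sup_{[0,h]}|W-\overline W|\le Kr_T$;
\item[(iii)] with probability tending to one, $|(I'\star W)_t-W'_t|\le(c_*(I')+\eta)r_T$ for all $t\in[b\eps,h-b\eps]$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:exact}]
Fix $\eta>0$ and the objects given by Proposition \ref{prop:struct}. Constants may depend on them.

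\paragraph{Lower bound.}
Let $f$ be supported in $[0,b]$, with $|df|\le1$. The functional
\[
\Theta(\mathsf x)=\max_{0\le i<n}\ \sup_{t\in[t_i+b\eps,\,t_{i+1}]}|(df\star\mathsf x)_t|
\]
is $1$-Lipschitz for the uniform norm. Hence
\[
\Wc_p(\Lambda,X)\ge\big|\,\|\Theta(\Lambda)\|_{\LL^p}-\|\Theta(X)\|_{\LL^p}\big| .
\]
The right side depends only on the two laws, so we may compute it in our coupling.

By Lemma \ref{lem:levy}, $\Theta(X)/r_T\to\frac1m\|f\|_2\sqrt{X^*}$ in $\LL^p$. Next, $\Theta(\Lambda)$ is within $\Ec_T$ of
\[
\max_i\ \sup_{t\in[t_i+b\eps,\,t_{i+1}]}\big|((df*I_R)\star X)_{t+\eps d_i}\big| .
\]
Since $\mathcal D$ is finite, the same lemma shows that this quantity, divided by $r_T$, converges in $\LL^p$ to $\frac1m\|I_R*f\|_2\sqrt{X^*}$. Therefore
\[
\liminf_T\frac{\Wc_p(\Lambda,X)}{r_T}\ge\frac1m\big|\|I_R*f\|_2-\|f\|_2\big|\;\big\|\sqrt{X^*}\big\|_{\LL^p}-\eta .
\]
Let $R\to\infty$ using \eqref{trunc}, let $\eta\to0$, and take the supremum over $f$.

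\paragraph{A coupling of the CIR law with itself.}
For the upper bound we modify $X$ on each block without changing its law. Let $h=1/n$, and let $P_z$ be the law on $C[0,h]$ of the diffusion started at $z$. Choose a continuous function $\chi:C[0,h]\to[0,1]$ that equals $1$ on paths with values in $[\beta,1/\beta]$ and vanishes on paths that leave $(\beta/2,2/\beta)$.

While $X>0$, the process $\rho=2m\sqrt X$ solves $d\rho=\mathsf b(\rho)\,dt+dW$, with $\mathsf b$ smooth on $(0,\infty)$. Put $\Phi_z(w)=(\sqrt z+w/2m)^2$. By Girsanov's theorem and It\^o's formula, $\chi P_z$ is the image under $\Phi_z$ of the measure whose density with respect to Wiener measure is
\[
q_z(w)=\chi(\Phi_z(w))\exp\Big(\int_{\rho_0}^{\rho_h}\mathsf b-\frac12\int_0^h(\mathsf b^2+\mathsf b')(\rho_s)\,ds\Big),\qquad\rho=2m\sqrt z+w .
\]
This function is bounded and continuous in $(z,w)$.

For $d\in\mathcal D$, let $I^d$ be the translate of $I_R$ such that $(I^d\star\mathsf x)_t=(I_R\star\mathsf x)_{t+\eps d}$. Let $\mathbb Q_d$ be the law of the triple given by Proposition \ref{prop:gauss} for $I^d$. We define a coupling $\Pi_{z,d}$ of $P_z$ with itself as the sum of three measures.
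\begin{itemize}
\item[(a)] The measure $(1-\chi)P_z$, placed on the diagonal.
\item[(b)] The image of $(q_z(W)\wedge q_z(W'))\,\mathbb Q_d$ under $(\Phi_z(W),\Phi_z(W'))$.
\item[(c)] A remainder. Consider the law of $(\overline W,W)$ under $(q_z(W)-q_z(W'))^+\mathbb Q_d$, and the law of $(\overline W,W')$ under $(q_z(W')-q_z(W))^+\mathbb Q_d$. By (i), they have the same $\overline W$-marginal. Glue them along $\overline W$, and again take the image under $(\Phi_z(W),\Phi_z(W'))$.
\end{itemize}
Both marginals of $\Pi_{z,d}$ equal $P_z$, and the two paths have the same endpoints.

In (b) and (c), the laws of $(\overline W,W)$ and $(\overline W,W')$ are dominated by a constant multiple of their law under $\mathbb Q_d$. By (ii), the two paths therefore differ by at most $Kr_T$. The mass of (c) tends to zero as $T\to\infty$, because $q_z$ is bounded and continuous, the law of $W$ is fixed, and $W-W'\to0$ uniformly in probability.

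\paragraph{Upper bound.}
On each block, use independent extra randomness to sample a path $X'$, together with its type (a), (b) or (c), from $\Pi_{X_{t_i},d_i}$ conditioned on the first path being $X$. Then $X'_{t_i}=X_{t_i}$ for all $i$.

Condition on $\mathcal F_{t_i}$ and on the earlier blocks of $X'$. The path of $X$ on block $i$ then has law $P_{X_{t_i}}$, and $d_i$ is known. So the path of $X'$ on that block has law $P_{X'_{t_i}}$. Hence $X'$ has the law of $X$.

On a block of type (a), we have $X'=X$ and $O_i$ holds, so $|\Lambda-X'|\le\Ec_T$. On the other blocks, $|\Lambda-X'|\le\Ec_T+\Ec'_T$, where $\Ec'_T$ is the supremum over those blocks of $|I^{d_i}\star X-X'|$. By \eqref{XX} and the previous paragraph, $\Ec'_T\le Kr_T$. By dominated convergence, the probability that some block has type (c) tends to zero.

Consider a block of type (b). Within distance $b\eps$ of an endpoint $t_j$, both $I^{d_i}\star X$ and $X'$ equal $X_{t_j}+O_\PP(\sqrt\eps)$, because $X$ and $X'$ are CIR processes that agree at $t_j$. On the rest of the block, expanding the square in $\Phi_z$ gives
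\[
(I^{d_i}\star X)_t-X'_t=\frac{\sqrt{X_t}}m\big(I^{d_i}\star W-W'\big)_{t-t_i}+O_\PP(r_T^2),
\]
uniformly in $t$. Since $q_z$ is bounded, (iii) shows that, with probability tending to one,
\[
\Ec'_T/r_T\le\tfrac1m\big(c_*(I_R)+\eta\big)\sqrt{X^*}+\eta .
\]
As $\Ec'_T/r_T$ is bounded in $\LL^{2p}$, we conclude that
\[
\limsup_T\frac{\Wc_p(\Lambda,X)}{r_T}\le\frac{c_*(I_R)+\eta}m\,\big\|\sqrt{X^*}\big\|_{\LL^p}+2\eta .
\]
Let $R\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Technical lemmata}\label{sec:lem}

\subsection{The resolvent}

\begin{lem}\label{lem:res}
Under Assumptions \ref{A1} and \ref{A2}, $g$ is integrable and of bounded variation.
\end{lem}
\begin{proof}
We use the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS}: if $k\in\LL^1(\RR_+)$ and $1+\hat k$ has no zero in $\{\operatorname{Re}s\ge0\}$, then $1/(1+\hat k)=1+\hat j$ for some $j\in\LL^1(\RR_+)$.

Take $k=\bar\phi-\phi$. Then $1+\hat k(s)=(1+s)(1-\hat\phi(s))/s$. This equals $m$ at $s=0$. It has no zero elsewhere in the half-plane, because $|\hat\phi(s)|<1$ there.

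Let $\phi_2(t)=\int_t^\infty\bar\phi$, which is integrable because $m_2<\infty$. Put $f=\phi+(\phi_2-(1+m)\bar\phi)/m$ on $(0,\infty)$. We have $\hat g=\hat\phi/(1-\hat\phi)-1/(ms)$ and $\hat\phi_2=(m-(1-\hat\phi)/s)/s$. These give $(1+\hat k)\hat g=\hat f$. Hence $g=f+j*f$, first almost everywhere and then everywhere by left-continuity. Since $f$ is integrable and of bounded variation, so is $g$.
\end{proof}

\subsection{Estimates on the Hawkes process}

Choose $v_0\in(0,1]$ with $\bar\phi(v_0)\ge1/2$. By \eqref{Zdef},
\begin{equation}\label{short}
\Delta_{\eps v_0}(t)\le2\eps Z_t/a .
\end{equation}

\begin{lem}\label{lem:mom}
$\Hc_1+\|Z\|_\infty+\|M\|_\infty+U+\theta_U+\sup_{[0,U]}x\le K$.
\end{lem}
\begin{proof}
Integrating \eqref{short} gives $\Hc_{t-\eps v_0}\le C\int_0^tZ$. Hence $\Hc_t\le C\int_0^tZ+2\eps Z_t/a$. Insert this in \eqref{Zeq} and note that $2\kappa^+\eps/a\le2/3$. Gronwall's lemma then gives
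\[
\sup_{[0,t]}Z+\Hc_t\le C\Big(1+\sup_{[0,t]}|M|\Big),\qquad t\le1 .
\]
Stop at $t=s_k\wedge1$. Since $[M]=\Hc$, the Burkholder--Davis--Gundy inequality gives $\|\Hc_t\|_{\LL^q}\le C(1+\|\Hc_t\|_{\LL^q}^{1/2})$, with $C$ independent of $k$ and $T$. This bounds the first three terms.

By \eqref{emb}, $U\wedge k\le\Hc_1+1+2|\int_0^{U\wedge k}Y\,dB|$, and the same argument bounds $U$.

Finally, let $u\le U$, and let $u_0$ be the last time in $[0,u]$ at which $x\le1$. By \eqref{x}, $\theta_u-\theta_{u_0}\le mU$. So $x_u\le1+(\mu m+|\kappa|)U+2\sup_{[0,U]}|B|\le K$. The first identity in \eqref{x} then gives $\theta_U\le K$.
\end{proof}

\begin{lem}\label{lem:local}
For all $t\le1$ and $h\ge\eps$, we have $\Delta_h(t)\le Kh\,(Z_t+h\ell(h))$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:mom} we may assume $h\le1$. Put $z=h\ell(h)+\sup_{[t-h,t]}Z$, so that $z\le K$. Cover $(t-h,t]$ by intervals of length $\eps v_0$. Then \eqref{short} gives $\Delta_h(t)\le Chz$, and it remains to bound $z$.

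Let $s\in[(t-h)^+,t]$. Choose $u\le u'\le U$ with $\tau_u=s$ and $\tau_{u'}=t$, and put $\delta=u'-u$. Apply \eqref{mod} to $T\int Y\,dB$. With \eqref{emb}, this gives
\[
\delta\le Chz+Kh\,\omega(\delta).
\]
Either $\delta\le h^2$ or $\ell(\delta)\le2\ell(h)$, and in both cases $\delta\le Khz$. As $hz\ge h^2$, it follows that $\omega(\delta)\le K\sqrt{h\ell(h)z}$.

By \eqref{Zeq}, \eqref{emb} and \eqref{mod}, $|Z_s-Z_t|\le Kh+K\omega(\delta)$. Taking the supremum over $s$ gives $z\le Z_t+Kh\ell(h)+K\sqrt{h\ell(h)z}$. Hence $z\le2Z_t+Kh\ell(h)$.
\end{proof}

\begin{lem}\label{lem:conv}
Under Assumption \ref{A2}, let $k$ be left-continuous, integrable, of bounded variation, and zero on $(-\infty,0]$. Then $\|dk\star Z^-\|_\infty\le K(\|k\|_1+|dk|)\,r_T$, and the moments of $K$ are bounded independently of $k$.
\end{lem}
\begin{proof}
We may assume $\|k\|_1+|dk|=1$, so that $|k|\le1$ and $\|k\|_2\le1$. By \eqref{rep}, $\|\Lambda\|_\infty\le K$. By \eqref{Zeq}, $(dk\star Z^-)_t$ is within $K\eps$ of $a\,\Xi_t$, where $\Xi_t=\int_0^tk(T(t-s))\,dM_s$.

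Take $\gamma=\sqrt{T\ln T}$, so that $\gamma\eps\le1$. Since $e^z-1-z\le z^2$ for $|z|\le1$, the exponential martingale shows that, for each fixed $t$, the two variables
\[
\exp\Big(\pm\gamma\,\Xi_t-\gamma^2\int_0^tk(T(t-s))^2\Lambda_s\,ds\Big)
\]
have mean at most one. Let $\Sigma$ be their sum over both signs and all $t\in\eps\ZZ\cap[0,1]$. Then $\EE\Sigma\le2T+2$, so $\ln^+\Sigma\le K\ln T$. At these grid times,
\[
\gamma|\Xi_t|\le\gamma^2\eps\|\Lambda\|_\infty+\ln^+\Sigma\le K\ln T ,
\]
that is, $|\Xi_t|\le Kr_T$.

Between grid times, $dk\star Z^-$ varies by at most the largest oscillation of $Z$ over a time $\eps$. This is at most $Kr_T$, by Corollary \ref{cor} and \eqref{XX}.
\end{proof}

\subsection{Tools for the proof of Theorem \ref{th:exact}}\label{sec:tools}

Assumption \ref{A2} holds in this subsection. We often use the following consequence of \eqref{XX}. Fix $b>0$ and $\beta\in(0,1)$, and let $T$ be large. If $|s-s'|\le b\eps$ and $X\le\beta$ between $s$ and $s'$, then
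\begin{equation}\label{low}
|X_s-X_{s'}|\le K\sqrt\beta\,r_T ,
\end{equation}
where $K$ depends on $b$ but not on $\beta$.

\begin{lem}\label{lem:levy}
Let $f$ be compactly supported and of bounded variation. Let $0\le s<s'\le1$ and $b,b'\in\RR$. Then, in every $\LL^p$,
\[
\frac1{r_T}\sup_{t\in[s+b\eps,\,s'+b'\eps]}|(df\star X)_t|\ \longrightarrow\ \frac{\|f\|_2}m\sup_{[s,s']}\sqrt X .
\]
\end{lem}
\begin{proof}
The left side is at most $K$, so convergence in probability suffices.

First replace $X$ by $W$. For $t\ge C\eps$, the variables $(df\star W)_t$ are $\mathcal N(0,\eps\|f\|_2^2)$, and they are independent at distances larger than $C\eps$. Their largest absolute value over a fixed interval, divided by $r_T$, tends to $\|f\|_2$. For the lower bound, use order $T$ independent values. For the upper bound, use a union bound on $\delta\eps\ZZ$ and L\'evy's modulus of continuity, and let $\delta\to0$.

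By continuity of $X$, it now suffices to show that $(df\star X)_t-\frac1m\sqrt{X_t}\,(df\star W)_t=o_\PP(r_T)$ uniformly in $t$. Where $X_t\le\beta/2$, both terms are at most $K\sqrt\beta\,r_T$, by \eqref{low}. Where $X_t>\beta/2$, the process $\rho=2m\sqrt X$ is locally $W$ plus a Lipschitz function, and
\[
X_{t'}-X_t=\frac{\sqrt{X_t}}m(\rho_{t'}-\rho_t)+\frac{(\rho_{t'}-\rho_t)^2}{4m^2}.
\]
Since $df$ has mass zero, the difference there is $O_\PP(r_T^2)$. Let $\beta\to0$.
\end{proof}

\begin{lem}\label{lem:slow}
Fix $\beta>0$. Uniformly over $u<u'\le U$ such that $X\ge\beta$ on $[\theta_u,\theta_{u'}]$,
\[
T|D_u-D_{u'}|\le K(\theta_{u'}-\theta_u)^{1/3}+o_\PP(1),
\]
where $K$ depends on $\beta$.
\end{lem}
\begin{proof}
By \eqref{GD}, $\mu D=V+2\mu Q+3\eps+2\kappa\int Y\,dB$. On $[u,u']$ we have $S\ge m\beta$. So $|V|\le K\eps$ there, and the coefficients of $d\nu$ and $dB$ in \eqref{V} are at most $K\eps$. Also
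\[
u'-u\le K(\theta_{u'}-\theta_u),\qquad\nu_{u'}-\nu_u\le2(\theta_{u'}-\theta_u)+K\eps^{4/5}.
\]
Apply \eqref{mod} to the stochastic integrals restricted to $\{x\ge m\beta\}$. This shows that the increments of $TV$ and of $T\int Y\,dB$ satisfy the claimed bound.

It remains to treat $Q$. We have $T\Delta_{\eps s}(t)=T\int_{t-\eps s}^t\Lambda+M_t-M_{t-\eps s}$. By Theorem \ref{th:upper}, this converges in probability to $sX_t$, uniformly for $t\le1$ and $s$ bounded. So by \eqref{J}, $TJ^v-\frac{v^2}2X_\tau\to0$ uniformly on $[0,U]$, for each $v$. Likewise $x-mX_\tau\to0$ and $S-2mX_\tau\to0$ uniformly.

On $\{x\ge m\beta\}$, \eqref{Jb} gives $T|J^v|/(S+h_v)\le Kv(1+v)$. By dominated convergence, $TQ$ converges to the constant $m_2/(4m)$, uniformly on that set and in probability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:struct}]
By \eqref{rep},
\[
\Lambda=\mu\eps+\tfrac1mI_R\star Z^-+d(g\one_{(R,\infty)})\star Z^- .
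\]
By Lemmas \ref{lem:res} and \ref{lem:conv}, the uniform norm of the last term is at most $\eta r_T/2$ in $\LL^p$ once $R$ is large. Fix such an $R$. In the displayed estimates below, $C$ and $K$ may depend on $R$, but not on $\beta$ or $n$.

Let $\mathcal D=\beta\ZZ\cap[-1/\beta,1/\beta]$. If $X_{t_i}\ge2\beta$, let $d_i$ be a point of $\mathcal D$ nearest to $TD_{\Gamma_{t_i}}=T(t_i-\tau_{\Gamma_{t_i}})$. Otherwise let $d_i=0$. Then $d_i$ is $\mathcal F_{t_i}$-measurable.

Let $\Omega_0$ be the event on which the following conditions hold.
\begin{itemize}
\item On $[0,2]$, $X\le1/\beta$, and $X$ oscillates by at most $\beta/2$ over intervals of length $2/n$.
\item On $[0,U]$, $|D|\le1/n$, and $T|D_u|\le1/\beta$ whenever $X_{\theta_u}\ge\beta$.
\item $T|D_u-D_{u'}|\le\beta$ for all pairs $(u,u')$ as in Lemma \ref{lem:slow} with $\theta_{u'}-\theta_u\le2/n$.
\end{itemize}
By Theorem \ref{th:clock} and Lemma \ref{lem:slow}, we can choose $n=n(\beta)$ so that $\limsup_T\PP(\Omega_0^c)\le C\beta^{4p}$.

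Work on $\Omega_0$, with $T$ large. Then $\Gamma_{t_i}\le U$ for $i<n$, and $d_0=d_1=0$. Let $t=\tau_u\in[t_{i-1}\vee0,t_{i+1}]$, so that $|\theta_u-t_i|\le2/n$. There are two cases.
\begin{itemize}
\item If $X_{t_i}\ge2\beta$, then $|\theta_u-t-\eps d_i|=|D_u-\eps d_i|\le2\beta\eps$. Hence $|u-\Gamma_{t+\eps d_i}|\le K\beta\eps$.
\item If $X_{t_i}<2\beta$, then $d_i=0$ and $x_u\le3m\beta$. Theorem \ref{th:clock} gives $|u-\Gamma_t|\le K\beta^{3/4}\eps$.
\end{itemize}
In both cases \eqref{ZX} yields $|Z_t-mX_{t+\eps d_i}|\le K\beta^{3/8}r_T$. Therefore, on block $i$,
\[
\big|\tfrac1m(I_R\star Z^-)_t-(I_R\star X)_{t+\eps d_i}\big|\le K\beta^{3/8}r_T .
\]
On $O_i\cap\Omega_0$, the process $X$ goes below $\beta$ on block $i$. So $X<2\beta$ on $[t_{i-1},t_{i+1}]$ and $d_i=0$. Then \eqref{low} gives $|I_R\star X-X|\le K\sqrt\beta\,r_T$ on that block.

Outside $\Omega_0$, Corollary \ref{cor} and \eqref{XX} bound both errors by $K\beta^{-1/2}r_T$. By H\"older's inequality, this contributes at most $C\beta^{3/2}r_T$ in $\LL^p$ for large $T$.

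The term $d(g\one_{(R,\infty)})\star Z^-$ appears in both summands of $\Ec_T$. Altogether, $\limsup_T\|\Ec_T\|_{\LL^p}/r_T\le\eta+C\beta^{3/8}$. Take $\beta$ small, and apply the argument with $\eta/2$ in place of $\eta$.
\end{proof}

The last ingredient is a coupling of Gaussian vectors. We write $|\cdot|$ for the Euclidean norm.

\begin{lem}\label{lem:gauss}
Let $\mathbf y,\mathbf y'$ be centered Gaussian vectors in $\RR^k$. Suppose that the standard deviations of $\langle\varpi,\mathbf y\rangle$ and $\langle\varpi,\mathbf y'\rangle$ differ by at most $c$ whenever $|\varpi|_{\ell^1}\le1$. Then for every $c'>c$ there is a coupling such that $\EE\exp\big(|\mathbf y-\mathbf y'|_{\ell^\infty}^2/2c'^2\big)<\infty$.
\end{lem}
\begin{proof}
Let $\Sigma,\Sigma'$ be the symmetric square roots of the two covariance matrices. For an even integer $q$, put $\mathsf N(z)=(1+\sum_iz_i^q)^{1/q}$. This function is smooth, has a bounded Hessian, dominates $|z|_{\ell^\infty}$, and satisfies $|\nabla\mathsf N|_{\ell^1}\le k^{1/q}$. For $\alpha>0$, define
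\[
\mathsf u=\Sigma\nabla\mathsf N,\qquad\mathsf v=\Sigma'\nabla\mathsf N,\qquad O=\frac{\mathsf v\,\mathsf u^\top}{|\mathsf u||\mathsf v|+\alpha}.
\]
The matrix $O(z)$ is Lipschitz in $z$, and its operator norm is bounded away from one.

Let $\mathsf B,\mathsf B''$ be independent Brownian motions in $\RR^k$, and solve the Lipschitz equation
\[
dz=\Sigma\,d\mathsf B-\Sigma'd\mathsf B',\qquad d\mathsf B'=O(z)\,d\mathsf B+\big(\mathrm{Id}-OO^\top(z)\big)^{1/2}d\mathsf B'',\qquad z_0=0 .
\]
By L\'evy's characterization, $\mathsf B'$ is a Brownian motion. Take $\mathbf y=\Sigma\mathsf B_1$ and $\mathbf y'=\Sigma'\mathsf B'_1$, so that $\mathbf y-\mathbf y'=z_1$.

By It\^o's formula, $\mathsf N(z_1)$ is a bounded variable plus the terminal value of a continuous martingale. The bracket of this martingale grows at rate
\[
|\mathsf u|^2+|\mathsf v|^2-2\mathsf v^\top O\mathsf u\le(|\mathsf u|-|\mathsf v|)^2+2\alpha\le k^{2/q}c^2+2\alpha .
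\]
Choose $q$ and $\alpha$ so that the right side is below $c'^2$. The exponential martingale inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
By Brownian scaling we work on $[0,Th]$, where $\star$ becomes ordinary convolution and $r_T$ becomes $\sqrt{2\ln T}$. Put $\gamma(s)=I'((-\infty,s])-\one_{s\ge0}$. This function is bounded and compactly supported, and
\[
(I'*W)_t=W_t+\int\gamma(t-s)\,dW_s .
\]
Fix a small $\alpha>0$, then a large integer $L$ such that $I'$ is supported in $[-L,L]$. Finally fix $\delta>0$ with $1/\delta$ an integer and $2(1+|I'|)\sqrt\delta\le\alpha$. Constants in $O(\cdot)$ depend only on $I'$ and $\alpha$.

\paragraph{Splitting the noise.}
Let $w(s)=\cos(\pi s/2L)\one_{|s|\le L}$ and $w_j=w(\cdot-jL)$. Then $\|w\|_2^2=L$ and $\sum_jw_j^2=1$. If the $\xi_j$ are independent white noises on $\RR$, then $W_t=\sum_j\xi_j(w_j\one_{[0,t]})$ is a Brownian motion. Write
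\[
\xi_j(f)=\frac{\zeta_j}L\langle f,w_j\rangle+\xi_j^\perp(f),\qquad\zeta_j=\xi_j(w_j).
\]
Here $\zeta_j$ and $\xi_j^\perp$ are independent, and $\xi_j^\perp(w_j)=0$.

Call $j$ inner if $w_j$ is supported in $[0,Th]$. Define $\overline W$ by replacing $\xi_j^\perp$ by $0$ for all inner $j$. Define $W'$ by replacing it by a variable $\xi_j'^\perp$ with the same law. The pairs $(\xi_j^\perp,\xi_j'^\perp)$ will be translates of independent copies of one pair $(\xi^\perp,\xi'^\perp)$, independent of everything else.

Property (i) is then clear. The process $W-\overline W$ is a sum of $O(T)$ translated copies of a continuous Gaussian process supported in $[-L,L]$, and at most two of them overlap. So (ii) follows from Fernique's theorem and a union bound.

For $t\in[3L,Th-3L]$ we have
\begin{equation}\label{err}
(I'*W)_t-W'_t=\sum_j\frac{\zeta_j}L\langle w_j^2,\gamma(t-\cdot)\rangle+\sum_{j\text{ inner}}e_j(t-jL).
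\end{equation}
The $e_j$ are independent copies of
\[
e(t)=\xi^\perp\big(w\,(\one_{(-\infty,t]}+\gamma(t-\cdot))\big)-\xi'^\perp\big(w\,\one_{(-\infty,t]}\big),
\]
which vanishes for $|t|\ge2L$. The first sum in \eqref{err} is Gaussian, with variance at most $\|\gamma\|_1^2/L$. We take $L$ large enough for this to be at most $\alpha^2$.

\paragraph{Coupling on one window.}
Let $\mathcal T=\delta\ZZ\cap(-2L,2L)$. We apply Lemma \ref{lem:gauss} to the two terms of $e(t)/(w(t)+\alpha)$, for $t\in\mathcal T$. So let $\varpi$ be a signed measure on $\mathcal T$ with $\int(w+\alpha)\,d|\varpi|\le1$. In particular $|\varpi|\le1/\alpha$.

Let $P$ be the orthogonal projection onto $w^\perp$ in $\LL^2$. Put
\[
F(s)=\varpi([s,\infty)),\qquad k(s)=\int\gamma(t-s)\,\varpi(dt),\qquad f=P(wF)=w\,(F-\bar F),
\]
where $\bar F=\langle w^2,F\rangle/L$. The two standard deviations to be compared are $\|f+P(wk)\|_2$ and $\|f\|_2$. We have
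\[
df=-w\,d\varpi+w'(F-\bar F)\,ds,\qquad|F-\bar F|\le2/\alpha .
\]
In particular $|df|=O(1)$.

Let $\check I$ be the reflection of $I'$. By Plancherel's theorem, $\|\check I*f\|_2=\|I'*f\|_2$. For almost every $s$,
\[
(\check I*f)(s)=f(s)-\int\gamma(t-s)\,df(t).
\]
Hence $\check I*f-f-P(wk)$ is the sum of the three functions
\[
\int\gamma(t-s)(w(t)-w(s))\,\varpi(dt),\qquad wk-P(wk),\qquad-\int\gamma(t-s)\,w'(t)(F(t)-\bar F)\,dt .
\]
Each has $\LL^2$ norm $O(L^{-1/2})$. This follows, in order, from $|w'|\le\pi/2L$, from $|\langle w^2,k\rangle|\le\|\gamma\|_1/\alpha$, and from $\|w'\|_2=O(L^{-1/2})$. It remains to compare $\|\check I*f\|_2$ with $\|f\|_2$.

Suppose first that $\|f\|_2\le L^{1/4}$. Splitting the integral according to whether $w\ge L^{-1/8}$, we get
\[
\int|w'||F-\bar F|\le\frac\pi{2L}\,L^{1/8}\sqrt{2L}\,\|f\|_2+\frac4\alpha L^{-1/8}=O(L^{-1/8}).
\]
So $|df|\le1+O(L^{-1/8})$, and the two norms differ by at most $c_*(I')+O(L^{-1/8})$.

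Suppose next that $\|f\|_2>L^{1/4}$. We have
\[
\big|\|\check I*f\|_2^2-\|f\|_2^2\big|\le\|\check I*f-f\|_1\,\sup|\check I*f+f|\le(1+|I'|)\,\|\gamma\|_1\,|df|^2=O(1).
\]
So the two norms differ by $O(L^{-1/4})$.

For large $L$, Lemma \ref{lem:gauss} therefore applies with $c=c_*(I')+\alpha$ and $c'=c_*(I')+2\alpha$. By the gluing lemma, the coupling it provides extends to a coupling of $\xi^\perp$ and $\xi'^\perp$. We obtain independent and identically distributed variables $\mathsf M_j$ such that
\[
|e_j(t)|\le(w(t)+\alpha)\,\mathsf M_j\quad(t\in\mathcal T),\qquad\EE\exp(\mathsf M_j^2/2c'^2)<\infty .
\]

\paragraph{Summing the windows.}
At any $t\in\delta\ZZ$, at most four consecutive indices $j$ contribute to the second sum in \eqref{err}. Since $\sum_jw_j^2=1$, the Cauchy--Schwarz inequality bounds this sum by $(1+2\alpha)(\sum_j\mathsf M_j^2)^{1/2}$, where $j$ runs over those indices.

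There are $O(T)$ such groups of indices and $O(T)$ grid points, with constants that now also depend on $L$, $\delta$ and $h$. By Markov's inequality and a union bound, with probability tending to one, \eqref{err} is at most
\[
\big((1+2\alpha)(c'+\alpha)+2\alpha\big)\sqrt{2\ln T}
\]
in absolute value at all grid points of $[3L,Th-3L]$.

Both $W$ and $W'$ are Brownian motions. So with probability tending to one, they oscillate by at most $2\sqrt{2\delta\ln T}$ over intervals of length $\delta$. Passing from the grid to all $t\in[4L,Th-4L]$ thus costs at most $\alpha\sqrt{2\ln T}$. Taking $\alpha$ small proves (iii) with $b=4L$.
\end{proof}

\end{document}
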